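\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Conj}[Th]{Conjecture}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\conn}{\operatorname{conn}}

\begin{document}

\title[Unimodality for almost all matroid polytopes]{Unimodality of the Ehrhart $h^*$-vector for almost all matroid polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Loera, Haws and K\"oppe conjectured that the base polytope of every matroid has a unimodal Ehrhart $h^*$-vector. We prove this whenever the dimension of the polytope is at least an absolute constant times the square of its codegree. In particular, the conjecture holds for asymptotically almost all matroids, and for all but finitely many 3-connected graphs of any given maximum degree. The proof rests on a formula for the $h^*$-polynomial of an arbitrary matroid in terms of peaks of standard Young tableaux.
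\end{abstract}

\maketitle

\section{Introduction}

For a matroid $M$ on $[n]=\{1,\dots,n\}$ with rank function $\rk$, the \textit{base polytope} is
$$P(M)=\{x\in\mathbb{R}^n \mid x([n])=\rk([n]),\ x(S)\leq \rk(S) \text{ for all } S\subseteq[n]\},$$
where $x(S)=\sum_{e\in S}x_e$. Its vertices are the indicator vectors of the bases of $M$. The uniform matroid of rank $r$ gives the hypersimplex $\Delta_{r,n}$.

Write $P=P(M)$, $d=\dim P$ and $L(m)=|mP\cap\mathbb{Z}^n|$. The \textit{$h^*$-polynomial} $h^*(t)=h^*_0+\dots+h^*_dt^d$ of $P$ is defined by
$$\sum_{m\geq0}L(m)t^m=\frac{h^*(t)}{(1-t)^{d+1}}.$$
Its coefficients are nonnegative \cite{Sta}. The \textit{codegree} $\kappa$ of $P$ is the least positive integer for which $\kappa P$ has a lattice point in its relative interior. Equivalently, $h^*(t)$ has degree $d+1-\kappa$. For example, $\Delta_{r,n}$ has codegree $\lceil n/r\rceil$ when $r\leq n/2$.

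For the hypersimplex, Katzman \cite{Katz} expressed $h^*(t)$ as an alternating sum, and Kim \cite{Kim} proved Early's conjecture that it counts hypersimplicial decorated ordered set partitions by winding number. For general matroids, the main question about $h^*(t)$ is the following.

\begin{Conj}[\cite{DHK}, Conjecture 2]\label{conj}
The $h^*$-vector of $P(M)$ is unimodal for every matroid $M$.
\end{Conj}

The companion conjecture of \cite{DHK}, on Ehrhart positivity, was disproved by Ferroni \cite{Fer1}. Conjecture \ref{conj} is known for special families, among them matroids of rank two \cite{Fu} and wheels and whirls \cite{CF}. Adiprasito and Zhang \cite{AZ} treat eventual unimodality for hypersimplices. Backman and Liu \cite{BL} showed that $P(M)$ always has a regular unimodular triangulation. This gives the conjecture when $P(M)$ is Gorenstein \cite{BR}. By \cite[Theorem 1.3]{Ath}, it also gives
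\begin{equation}\label{right}
h^*_{\lfloor (d+1)/2\rfloor}\geq\dots\geq h^*_{d-1}\geq h^*_d
\end{equation}
for every matroid. The triangulation cannot supply the remaining inequalities by itself, since Ferroni \cite{Fer2} recently found polytopes with regular unimodular triangulations whose $h^*$-vectors are not unimodal.

In this paper we prove Conjecture \ref{conj} for all matroids whose codegree is small compared with $\sqrt d$. We begin with the formula on which the proof is based. An entry $i$ of a standard Young tableau is a \textit{descent} if $i+1$ lies in a lower row. It is a \textit{peak} if $i\geq2$, $i$ is a descent and $i-1$ is not. Put
$$B_{j,p}(t)=t^p\Big(\frac{1-t}{2}\Big)^j\Big(\frac{1+t}{2}\Big)^{d+1-j-2p}.$$
In Section 2.2 we attach to $M$ a nonnegative intersection number $a_\lambda$ for each partition $\lambda$ of size at most $d$. Let $w_{j,p}$ count the standard Young tableaux with $d-j$ cells and $p-1$ peaks, a tableau of shape $\lambda$ being counted $a_\lambda$ times.

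\begin{Th}\label{formula}
For every matroid $M$,
$$h^*(t)=(1-t)^d+\sum_{j=0}^{d-1}\ \sum_{1\leq p\leq (d+1-j)/2}w_{j,p}\,B_{j,p}(t).$$
\end{Th}

\begin{Ex}
For the octahedron $\Delta_{2,4}$ we have $d=3$, $w_{0,1}=w_{0,2}=2$, $w_{1,1}=8$ and $w_{2,1}=10$. The formula reads
$$(1-t)^3+\tfrac12t(1+t)^2+2t^2+2t(1-t^2)+\tfrac52t(1-t)^2=1+2t+t^2.$$
\end{Ex}

The terms with $j=0$ are symmetric and unimodal about the common center $(d+1)/2$. We will show that the codegree controls all the other terms. This leads to our main result.

\begin{Th}\label{main}
There is an absolute constant $C$ such that the following hold for every matroid whose base polytope has dimension $d$ and codegree $\kappa$.
\begin{enumerate}
\item[(a)] If $d\geq C$ and $\kappa\leq d/(\log d)^5$, then $h^*_{k-1}<h^*_k$ for $1\leq k\leq d/2-C\kappa$.
\item[(b)] If $d\geq C\kappa^2$, then the $h^*$-vector is unimodal.
\end{enumerate}
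\end{Th}

So in each codegree Conjecture \ref{conj} has at most finitely many exceptions, up to loops and coloops. The hypothesis of (b) is met by most matroids.

\begin{Cor}\label{cor}
There is an absolute constant $C'$ such that Conjecture \ref{conj} holds for
\begin{enumerate}
\item[(a)] a proportion of all matroids on $[n]$ that tends to $1$ as $n\to\infty$,
\item[(b)] every $\lceil C'\sqrt n\,\rceil$-connected matroid on $n\geq C'$ elements,
\item[(c)] the cycle matroid of every simple 3-connected graph with maximum degree $\Delta$ and at least $C'\Delta^2$ edges.
\end{enumerate}
\end{Cor}

\begin{Rem}
We do not prove Conjecture \ref{conj} in full. Theorem \ref{main}(b) does not cover matroids with $\kappa>\sqrt{d/C}$, such as those of bounded rank.
\end{Rem}

Theorem \ref{formula} combines three earlier ideas. The first is a variant of the exceptional Riemann--Roch formulas of Berget, Eur, Spink and Tseng \cite{BEST} and of Eur, Huh and Larson \cite{EHL}. The second is Stembridge's theory of enriched $P$-partitions \cite{Ste}. The third is the recent theorem of Larson and Stapledon \cite{LS} that Schur coefficients of matroids are nonnegative. Most of our work goes into estimating the numbers $w_{j,p}$.

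\section{Proof of Theorem \ref{main}}

Deleting loops and coloops does not change $L(m)$, so we assume that $M$ has none and that $d\geq1$. If $M$ has $c$ connected components, then $P$ is the product of their base polytopes and $d=n-c$.

\subsection{Positive classes on the permutohedral variety}

We use the standard description of Chow rings of toric varieties by piecewise polynomials, as in \cite{BEST}. Consider the fan in $\mathbb{R}^n$ whose chambers are indexed by the choices $\sigma$ of a linear order on each component of $M$. The chamber of $\sigma$ is given by $y_a\geq y_b$ whenever $b$ immediately follows $a$ in $\sigma$. Let $X$ be the toric variety of this fan modulo its lineality space. It is a product of permutohedral varieties and has dimension $d$.

A family $\varphi=(\varphi_\sigma)$ of power series in $y_1,\dots,y_n$ that agree on common faces defines a class in the Chow ring of $X$. The global functions $y_e$ define the zero class. The degree of $\varphi$ is
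\begin{equation}\label{loc}
\int\varphi=\left.\sum_\sigma\frac{\varphi_\sigma}{\prod(y_a-y_b)}\right|_{y=0},
\end{equation}
where the product runs over the $d$ consecutive pairs $(a,b)$ of $\sigma$. A nonnegative piecewise linear function defines an effective torus-invariant divisor.

\begin{Def}
A class is \textit{positive} if it has nonnegative degree on every torus orbit closure in $X$. We write $\xi\preceq\xi'$ if $\int(\xi'-\xi)\eta\geq0$ for every positive class $\eta$.
\end{Def}

Convex piecewise linear functions are positive. Products of positive classes are positive, by the fan displacement rule \cite{FS}. Hence $\preceq$ is preserved by multiplication by a positive class. It also passes to graded pieces.

Let $Q$ be a lattice polytope whose normal fan coarsens our fan, and let $v_\sigma$ be the vertex of $Q$ that maximizes the linear functionals in the chamber of $\sigma$. Define
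$$H[Q]_\sigma=\prod_e(1-y_e)^{-v_\sigma(e)},\qquad E[Q]_\sigma=\prod_e(1+y_e)^{v_\sigma(e)}.$$
These classes do not change when $Q$ is translated. We write $H=H[P]$ and $E=E[P]$. More generally, a symmetric function $g$ defines a class $g[P]$, by evaluating $g$ at the variables $y_e$ with $e$ in the basis $v_\sigma$. Thus $H=\sum_i h_i[P]$ and $E=\sum_i e_i[P]$. Finally, put
$$T=\prod_F\frac{1}{(1-\max_{e\in F}y_e)(1+\min_{e\in F}y_e)},$$
where $F$ runs over the components of $M$, and let $T_j$ be the part of $T$ of degree $j$. The class $T$ is positive.

We use the following result, which had been conjectured in \cite[Conjecture 9.13]{BF}. For realizable matroids it follows from Kleiman's transversality theorem.

\begin{Th}[\cite{LS}]\label{LS}
Let $N$ be a matroid on $m$ elements and $\lambda$ a partition of $m-1$. Then $s_\lambda[P(N)]$ has nonnegative degree on the $(m-1)$-dimensional permutohedral variety.
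\end{Th}

In the notation of \cite{BEST}, this class is $s_\lambda(\mathcal S_N^\vee)$. Its degree is a Schur coefficient of $N$ if $N$ is connected, and is zero otherwise.

\begin{Lemma}\label{schur}
If $g$ is Schur positive, then $g[P]$ is positive.
\end{Lemma}

\begin{proof}
An orbit closure is a product of smaller permutohedral varieties, and the corresponding face of $P$ is a product of base polytopes of minors $N_1,\dots,N_l$. The basis $v_\sigma$ splits accordingly. By the Littlewood--Richardson rule, $s_\lambda[P]$ restricts to a nonnegative combination of products $\prod_i s_{\mu_i}[P(N_i)]$. Now apply Theorem \ref{LS}.
\end{proof}

The codegree enters through the next inequality.

\begin{Prop}\label{todd}
We have $T\preceq(HE)^\kappa$.
\end{Prop}

\begin{proof}
Suppose first that $M$ is connected. Let $Q$ be the base polytope of an integral submodular function $f$ on $[n]$. Suppose that $x_e$ is not constant on $Q$, and let $u$ be its minimum. We call $Q'=Q\cap\{x_e\geq u+1\}$ a \textit{cut} of $Q$. By \cite[Section 3.1]{Fuj}, it is the base polytope of the submodular function $f'$ with $f'(S)=f(S)$ for $e\in S$ and
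$$f'(S)=\min\{f(S),\,f(S\cup e)-u-1\}\quad\text{for } e\notin S.$$
The difference $f(S\cup e)-f(S)$ is at least $u$ and weakly decreases as $S$ grows. So along the initial segments of $\sigma$, the function $f-f'$ is first $0$, then possibly $1$, and then $0$ from the moment $e$ appears. By the greedy algorithm, $v_\sigma(Q')$ is obtained from $v_\sigma(Q)$ by moving one unit from some coordinate $e'$, possibly $e'=e$, to the coordinate $e$.

The piecewise linear function $Z=y_{e'}-y_e$ is the difference of the support functions of $Q$ and $Q'$, so it is effective. We have $H[Q']=H[Q](1-y_{e'})/(1-y_e)$, and $y_e$ is the zero class. Therefore
\begin{equation}\label{cut}
H[Q]-H[Q']=Z\cdot H[Q].
\end{equation}

It follows by induction on $n$ that every $H[Q]$ is positive. Indeed, on a proper orbit closure it restricts to a product of classes of the same kind. Then (\ref{cut}) gives $\int H[Q]\geq\int H[Q']$, and repeated cuts end at a point, whose class is $1$.

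Now let $q$ be a lattice point in the relative interior of $\kappa P$. Then $q(S)\leq\kappa\rk(S)-1$ for all proper nonempty $S$. Let $q'$ be obtained from $q$ by lowering one coordinate by $1$. The polytope $\{x\in\kappa P\mid x\geq q'\}$ is then the whole simplex $q'+\Delta_{1,n}$, and it is reached from $\kappa P$ by cuts. By (\ref{cut}),
$$H^\kappa-\frac{1}{1-\max y_e}=H[\kappa P]-H[\Delta_{1,n}]$$
is a sum of products of an effective invariant divisor and a positive class. The same argument applies to $-P$. Using the symmetry $y\mapsto-y$ of the fan, we get the same conclusion for $E^\kappa-1/(1+\min y_e)$.

For general $M$, we pull these identities back from each component to $X$ and multiply the resulting inequalities.
\end{proof}

\subsection{A formula in terms of peaks}

For $U\subseteq[\nu-1]$, the ribbon Schur function $r_U$ is the generating function of the words of length $\nu$ with descent set $U$. The coefficient of $s_\lambda$ in $r_U$ is the number of standard tableaux of shape $\lambda$ with descent set $U$ \cite[Chapter 7]{EC2}. A peak of $U$ is an element $i\geq2$ of $U$ with $i-1\notin U$. Multiplying ribbons corresponds to concatenating words. Each junction creates at most one new peak, since two peaks are never adjacent.

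\begin{Def}
Let $\Pi_{\nu,p}$ be the sum of $r_U$ over all $U\subseteq[\nu-1]$ with $p-1$ peaks. Put
$$a_\lambda=\int T\,s_\lambda[P],\qquad w_{j,p}=\int T_j\,\Pi_{d-j,p}[P],\qquad L_j(m)=2^{-d}\int T_j\,(HE)^m.$$
\end{Def}

These numbers are nonnegative by Lemma \ref{schur}, and $w_{j,p}$ is the weighted count of tableaux described in the introduction.

\begin{proof}[Proof of Theorem \ref{formula}]
Brion's formula \cite{Bri} states that
$$\sum_{x\in mP\cap\mathbb{Z}^n}z^x=\sum_\sigma\frac{z^{mv_\sigma}}{\prod(1-z_b/z_a)}.$$
Substitute $z_e=(1+y_e)/(1-y_e)$. Then $z^{v_\sigma}=(HE)_\sigma$ and
$$1-\frac{z_b}{z_a}=\frac{2(y_a-y_b)}{(1+y_a)(1-y_b)},\qquad \prod(1+y_a)(1-y_b)=T_\sigma\prod_e(1-y_e^2).$$
Setting $y=0$ and using (\ref{loc}), we get $L(m)=\sum_{j=0}^dL_j(m)$. The term $L_d(m)$ is constant, and taking $m=0$ shows that it equals $1$.

The coefficient of $s_\lambda$ in $(\sum h_i)^m(\sum e_i)^m$ is a sum over the standard tableaux of shape $\lambda$. Each tableau contributes the enriched order polynomial of a chain with the same peaks \cite[Section 3]{Ste}. For $\nu\geq1$ cells and $p-1$ peaks, the generating function of this polynomial is
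$$\frac12\Big(\frac{1+t}{1-t}\Big)^{\nu+1}\Big(\frac{4t}{(1+t)^2}\Big)^{p}$$
by \cite[Theorem 4.1]{Ste}. Taking $\nu=d-j$, we find that for $j<d$,
\begin{equation}\label{Lj}
\sum_{m\geq0}L_j(m)t^m=\sum_pw_{j,p}\frac{B_{j,p}(t)}{(1-t)^{d+1}}.
\end{equation}
Summing over $j$ proves the theorem.
\end{proof}

Each series on the right of (\ref{Lj}) has nonnegative coefficients. Reading off its lowest term, and bounding $1+t$ coefficientwise by $1/(1-t)$, we obtain
\begin{equation}\label{wL}
2^{2p-d-1}w_{j,p}\leq L_j(p),\qquad L_0(m)\leq\sum_{p\leq m}2^{2p-d-1}w_{0,p}\,[t^{m-p}](1-t)^{-2d}.
\end{equation}
Proposition \ref{todd} gives
\begin{equation}\label{sand}
L_0(m)\leq L(m)\leq L_0(m+\kappa).
\end{equation}

\subsection{Estimates for the lattice point counts}

\begin{Lemma}\label{growth}
For all $m\geq0$, we have $L(m+1)\geq\exp\big(\frac{d}{4(m+\kappa)}\big)L(m)$.
\end{Lemma}

\begin{proof}
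Let $x$ be a uniformly random lattice point of $mP$, and put $\mu_e=\min(\mathbb{E}x_e,\,m-\mathbb{E}x_e)$. By Markov's inequality, there is a set $Z_e$ of at most $2\mu_e+1$ integers that contains $x_e$ with probability at least $1/2$.

Let $I$ be independent in both $M$ and its dual. Every subset of $I$ extends to a basis using only elements outside $I$. So for $u\in\mathbb{Z}^I$ and $\epsilon\in\{0,1\}^I$, the polytope $(m+1)P$ has at least as many lattice points over $u+\epsilon$ as $mP$ has over $u$.

Fix $z\in\mathbb{Z}^I$. Given $u$, take $\epsilon_e=0$ if $u_e<z_e$, take $\epsilon_e=1$ if $u_e>z_e$, and allow both values if $u_e=z_e$. All the resulting points $u+\epsilon$ are distinct, so
$$L(m+1)/L(m)\geq\mathbb{E}\,2^{|\{e\in I\,\mid\, x_e=z_e\}|}.$$
Averaging over $z\in\prod_{e\in I} Z_e$ and applying Jensen's inequality gives
$$\log\frac{L(m+1)}{L(m)}\geq\sum_{e\in I}\frac12\log\Big(1+\frac1{2\mu_e+1}\Big)\geq\sum_{e\in I}\frac{1}{4(\mu_e+1)}.$$

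It remains to choose $I$. A lattice point $q$ in the relative interior of $\kappa P$ satisfies $1\leq q_e\leq\kappa-1$. The point $v=(\mathbb{E}x+q)/(m+\kappa)$ lies in $P$, and $(\mu_e+1)/(m+\kappa)\leq\min(v_e,1-v_e)$. So the vector with entries $(\mu_e+1)/(m+\kappa)$ lies in the independence polytopes of both $M$ and its dual. By Edmonds' intersection theorem \cite{Edm}, it is a convex combination of indicator vectors of common independent sets. One of these sets satisfies $\sum_{e\in I}1/(\mu_e+1)\geq n/(m+\kappa)$.
\end{proof}

\begin{Lemma}\label{bigj}
For $0\leq m\leq d/2$, we have $\sum_{j\geq d/8}L_j(m)\leq4^\kappa e^{-m/20}L(m+\kappa)$.
\end{Lemma}

\begin{proof}
We may assume $m\geq1$. Put $u=1+m/(2d)$, and let $z$ be the vector with $\kappa$ entries $u$ and $m$ entries $1$. Sra \cite{Sra} proved that, for $z\geq0$, the ratio $s_\lambda(z)/s_\lambda(1^{m+\kappa})$ is weakly increasing in $\lambda$ for the dominance order. So if $\lambda$ has size $\nu\leq d$ and at most $m+\kappa$ rows, then
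$$\frac{s_\lambda(z)}{s_\lambda(1^{m+\kappa})}\leq\frac{h_\nu(z)}{h_\nu(1^{m+\kappa})}=\sum_{l\geq0}\binom{\kappa+l-1}{l}(u-1)^l\,\frac{\binom{\nu+m+\kappa-1}{\nu-l}}{\binom{\nu+m+\kappa-1}{\nu}}\leq2^\kappa,$$
because the last quotient is at most $(d/m)^l$.

Let $H_u=\sum u^ih_i[P]$ and $E_u=\sum u^ie_i[P]$. The two Cauchy identities now give $H_u^\kappa H^m\preceq2^\kappa H^{m+\kappa}$ and $E_u^\kappa E^m\preceq2^\kappa E^{m+\kappa}$. Proposition \ref{todd} gives $\sum_j u^jT_j\preceq(H_uE_u)^\kappa$. Hence $\sum_ju^jL_j(m)\leq4^\kappa L_0(m+\kappa)$. Since $u^{d/8}\geq e^{m/20}$, the lemma follows from (\ref{sand}).
\end{proof}

\subsection{Estimates for the numbers $w_{j,p}$}

In this subsection and the next, \textbf{we assume that $d$ is larger than a suitable absolute constant and that $\kappa\leq d/(\log d)^5$}. All constants are absolute, and all asymptotic notation is uniform in $M$. Put
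$$V(u)=\sum_{p\leq u}w_{0,p},\qquad\Gamma_j=\binom{j+2\kappa-1}{j}.$$
Note that $\Gamma_j\leq(d+2\kappa)^{2\kappa}=e^{o(d)}$. For symmetric functions, $f\leq_sg$ means that $g-f$ is Schur positive.

\begin{Lemma}\label{shift}
We have $w_{j,p}\leq\Gamma_j\,(w_{0,p}+w_{0,p+1}+\dots+w_{0,p+\min(j,2\kappa)})$.
\end{Lemma}

\begin{proof}
By Proposition \ref{todd}, we may replace $T_j$ by the part of $(HE)^\kappa$ of degree $j$. This is a sum of $\Gamma_j$ products, each with at most $\min(j,2\kappa)$ nonconstant factors $h_i$ or $e_i$. Multiplying by such a factor appends a monotone word, which adds at most one peak.
\end{proof}

\begin{Lemma}\label{ratio}
For integers $p$ with $d^{3/4}\leq p\leq d$, we have $V(p+1)\leq e^{O((d/p)^3)}V(p)$.
\end{Lemma}

\begin{proof}
Give each $U\subseteq[d-1]$ the weight $\int r_U[P]\geq0$. Then $w_{0,p+1}$ is the weight of the sets with $p$ peaks. Put $s=\lceil8d/p\rceil$, and divide $[d]$ into windows of $s^2$ consecutive positions and a shorter remainder. Call a window \textit{rich} for $U$ if it contains at least $2s$ peaks of $U$ away from its two ends.

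Let $U$ have $p$ peaks. At most $d/s^2+s^2\leq p/2$ of them lie at an end of a window or in the remainder. The windows that are not rich contain at most $2d/s\leq p/4$ further peaks. So at least $p/(4s^2)$ of the at most $d/s^2$ windows are rich. By averaging, there is one window for which the sets with $p$ peaks that make it rich have weight at least $\frac{p}{4d}w_{0,p+1}$.

Let $g$ be the sum of the products $r_{U'}r_{U''}$, where $U'$ and $U''$ are descent sets for the positions before and after this window, with at most $p-2s$ peaks in total. Then
$$\frac{p}{4d}\,w_{0,p+1}\leq\int(g\,h_1^{s^2})[P].$$
A shape with $s^2$ cells has at most $s$ diagonal hooks. Fill these one after another, each along its column first and then along its row. The resulting tableau has at most $s-1$ peaks. Hence $h_1^{s^2}\leq_s(s^2)!\sum_{l\leq s}\Pi_{s^2,l}$.

Placing a word with at most $s-1$ peaks in the window gives a word with at most $(p-2s)+(s-1)+2\leq p-1$ peaks. So $w_{0,p+1}\leq\frac{4d}{p}(s^2)!\,V(p)$.
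\end{proof}

\begin{Lemma}\label{alt}
There is a constant $0<\eta<1$ such that, for all large $\nu$,
$$\sum_{p>(1/2-\eta)\nu}\Pi_{\nu,p}\ \leq_s\ e^{-\eta\nu}\sum_{p\leq(1/2-\eta)\nu}\Pi_{\nu,p}.$$
\end{Lemma}

\begin{proof}
A partition of 5 has a row or column of length at least 3. So it has a standard tableau with two consecutive descents or two consecutive non-descents. The same holds for a skew shape with 5 cells, because skew Schur functions are Schur positive.

Take a uniformly random standard tableau of a given shape with $\nu$ cells, and condition on the shapes filled by its first $5,10,15,\dots$ entries. The blocks of five entries are then independent, and each contains such a repetition with probability at least $1/120$. By Chernoff's bound, there are at least $\nu/2000$ repetitions except with probability $e^{-\Omega(\nu)}$. A tableau with $u$ repetitions has at most $(\nu-1-u)/2$ peaks.
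\end{proof}

\begin{Def}
Put $\gamma=10^{-11}$ and $\beta=\eta\gamma$. A pair $(j,p)$ is \textit{degenerate} if $p\leq\gamma d$ or $d+1-j-2p\leq\beta d$.
\end{Def}

\begin{Lemma}\label{degen}
We have $2^{d+2}\leq4^{-d}V(d/200)$, and $w_{j,p}\leq4^{-d}V(d/200)$ for $p\leq\gamma d$. Every other degenerate pair satisfies $w_{j,p}\leq e^{-\beta d/2}V(p)$.
\end{Lemma}

\begin{proof}
Let $m=\lfloor d/200\rfloor$ and $0\leq p\leq\gamma d$. By Lemma \ref{growth}, (\ref{sand}) and (\ref{wL}),
$$100^dL(p)\leq\Big(\frac{m}{p+\kappa}\Big)^{d/4}L(p)\leq L(m-\kappa)\leq L_0(m)\leq8^dV(m).$$
Since $L(0)=1$ and $w_{j,p}\leq2^dL(p)$, the first two claims follow.

For any other degenerate pair, $\nu=d-j$ satisfies $\nu\geq\gamma d$ and $p\geq(\nu-\beta d)/2$. So $p-2\kappa>(1/2-\eta)\nu$. Lemmas \ref{alt} and \ref{shift} give
$$w_{j,p}\leq e^{-\beta d}\sum_{l\leq p-2\kappa}w_{j,l}\leq e^{-\beta d}(2\kappa+1)\Gamma_jV(p).\qedhere$$
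\end{proof}

\subsection{Comparing consecutive entries of the $h^*$-vector}

The coefficients of $B_{j,p}$ are values of Krawtchouk polynomials. For integers $0\leq i,x\leq R$, put
$$\rho_x=\binom Ri^{-1}[t^i](1-t)^x(1+t)^{R-x},\qquad D=R-2i.$$
Thus $\rho_x$ is the mean of $(-1)^{|I\cap J|}$ over subsets $I,J\subseteq[R]$ with $|I|=i$ and $|J|=x$. In particular $|\rho_x|\leq1$, and $\rho_x$ is symmetric in $i$ and $x$. The three-term recurrence \cite[Chapter 5]{MS} is
$$(R-x)\rho_{x+1}=D\rho_x-x\rho_{x-1},\qquad \rho_0=1,\quad\rho_1=\frac DR,\quad\rho_2=\frac{D^2-R}{R(R-1)}.$$

\begin{Lemma}\label{kraw}
The following hold.
\begin{enumerate}
\item[(a)] If $D>0$ and $0\leq x\leq D^2/(4R)$, then $\rho_{x+1}>0$.
\item[(b)] If $x\geq1$ and $x\geq D^2/(4R)$, then $|\rho_x|\leq(13\sqrt{x/R}\,)^x$.
\item[(c)] With $\pi=i/R$, we have $|\rho_x|\leq(R+1)(1-2\pi(1-\pi))^{\min(x,R-x)}$.
\end{enumerate}
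\end{Lemma}

\begin{proof}
For (a), the recurrence gives $\rho_{x+1}\geq\frac{D}{2R}\rho_x$ by induction on $x$.

For (b), symmetry shows that $\binom Rx\rho_x$ is the coefficient of $t^x$ in $(1-t^2)^{(R-|D|)/2}(1\pm t)^{|D|}$. Cauchy's estimate on the circle of radius $r=\sqrt{x/R}$ bounds its absolute value by $r^{-x}e^{Rr^2/2+|D|r}\leq r^{-x}e^{5x/2}$. Also $\binom Rx\geq r^{-2x}$.

For (c), fix $J$ and choose $\min(x,R-x)$ disjoint pairs, each with exactly one element in $J$. Swapping the first pair that $I$ splits is a sign-reversing involution. So $|\rho_x|$ is at most the probability that $I$ splits no pair. Now compare $I$ with a set that contains each element independently with probability $\pi$. Such a set has size $i$ with probability at least $1/(R+1)$.
\end{proof}

Fix $k$, and let $a\in\{1,2\}$. For each $p$ we apply this notation with
$$R=d+1+a-2p,\qquad i=k-p,\qquad D=d+1+a-2k.$$
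So $\rho_x$ depends on $p$, while $D$ does not. Put
$$c_p=2^{2p-d-1}\binom Ri\leq4,\qquad S=\sum_pw_{0,p}c_p.$$
By Theorem \ref{formula},
\begin{equation}\label{diff}
[t^k](1-t)^ah^*(t)=(-1)^k\binom{d+a}{k}+\sum_{j}\sum_{p\leq k}w_{j,p}\,c_p\,\rho_{j+a}.
\end{equation}
We call the first summand the \textit{special term}. For $0<i<R$ we have
\begin{equation}\label{cratio}
\frac{c_p}{c_{p+1}}=\frac{R(R-1)}{4i(R-i)}=\frac{R^2-R}{R^2-D^2}.
\end{equation}

Suppose that $a=1$ and $D>0$, so that the left side of (\ref{diff}) is $h^*_k-h^*_{k-1}$. The terms with $j=0$ add up to at least $SD/d$. The terms with $j\leq D^2/(4R)$ are nonnegative by Lemma \ref{kraw}(a). We call the remaining terms, including the special one, \textit{bad}. To prove $h^*_{k-1}<h^*_k$, it is enough to show that the absolute values of the bad terms add up to less than $SD/d$. If $D^2\geq d$, then $c_p$ is weakly decreasing in $p$ by (\ref{cratio}), so
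\begin{equation}\label{SV}
S\geq c_pV(p)\quad\text{for } 1\leq p\leq k.
\end{equation}

\begin{Prop}\label{low}
We have $h^*_{k-1}<h^*_k$ for $1\leq k\leq d/200$.
\end{Prop}

\begin{proof}
From $L(m)=\sum_lh^*_l\binom{d+m-l}{d}$ and $h^*_l\geq0$, we get $h^*_{k-1}\leq L(k-1)$ and $h^*_k\geq L(k)-(d+1)L(k-1)$. If $k\leq d/(5\log d)$, then Lemma \ref{growth} gives $L(k)>(d+2)L(k-1)$ and we are done.

So let $k>d/(5\log d)$ and $a=1$. Put $G=e^{d/(5k)}\leq d$ and $k'=k+2\kappa$. By Lemma \ref{growth}, $L(m+1)\geq GL(m)$ for all $m<k+\kappa$. Every bad term other than the special one has $j\geq d/8$. By (\ref{wL}), Lemma \ref{bigj} and (\ref{sand}), the absolute values of the bad terms add up to at most
\begin{equation}\label{bad}
\sum_{p=0}^k\binom{d+1}{k-p}4^\kappa e^{-p/20}L(p+\kappa)\leq4^\kappa e^{-k/20}\Big(1+\frac2G\Big)^{d+1}L_0(k').
\end{equation}
Here the summand $p=0$ accounts for the special term.

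Next we compare $L_0(k')$ with $S$. Put $\omega_p=2^{2p-d-1}w_{0,p}$ and $\Omega=\sum_{p\leq k'}\omega_p$. We claim that
$$\omega_{k'-l}\leq G^{\kappa-l}L_0(k')\quad\text{for } 0\leq l<k'.$$
For $l\leq\kappa$ this holds because $\omega_p\leq L_0(k')$ for $p\leq k'$, by (\ref{Lj}). For $l>\kappa$ it follows from $\omega_{k'-l}\leq L(k'-l)\leq G^{\kappa-l}L(k+\kappa)$ and (\ref{sand}).

Hence $\omega_{k'-l}\leq(\Omega\,G^{\kappa-l}L_0(k'))^{1/2}$. Inserting this in (\ref{wL}) and squaring gives
$$L_0(k')\leq G^\kappa(1-G^{-1/2})^{-4d}\,\Omega.$$
By Lemma \ref{ratio} and (\ref{SV}),
$$\Omega\leq16^\kappa c_kV(k+2\kappa)\leq e^{O(\kappa\log^3d)}c_kV(k)\leq e^{o(k)}S.$$
Also $4^\kappa G^\kappa=e^{o(k)}$. Since $d/k\geq200$, we have
$$(1+2/G)^{d+1}(1-G^{-1/2})^{-4d}\leq\exp(10\,d\,G^{-1/2})\leq e^{k/40}.$$
So (\ref{bad}) is at most $e^{-k/40+o(k)}S$, which is less than $SD/d$.
\end{proof}

\begin{Prop}\label{mid}
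We have $h^*_{k-1}<h^*_k$ whenever $k\geq d/200$ and $d+2-2k\geq\beta d/4$.
\end{Prop}

\begin{proof}
Let $a=1$, so that $D\geq\beta d/4$. We have $S>0$ by (\ref{SV}) and Lemma \ref{degen}. There are at most $d^2$ bad terms, so it suffices to bound each of them by $e^{-\Omega(d)}S$. For the special term and the degenerate pairs, this follows from Lemma \ref{degen}, (\ref{SV}) and $c_k\geq2^{-d}$.

Consider a bad term whose pair $(j,p)$ is not degenerate. By Lemma \ref{ratio}, there is a constant $C_0\geq1$ with $V(l+1)\leq C_0V(l)$ for all $l\geq\gamma d$. Put $\zeta=\beta/(80C_0^2)$ and $i_0=\lceil\zeta d\rceil$.

Suppose that $k-p\leq i_0$. For $1\leq i\leq2i_0$, the ratio (\ref{cratio}) is at least $D/(8i_0)\geq2C_0^2$. So Lemma \ref{shift} and (\ref{SV}) give
\begin{align*}
w_{j,p}c_p&\leq\Gamma_jV(k+2\kappa)\,c_{k-i_0}\\
&\leq\Gamma_j\,C_0^{2i_0+2\kappa}(2C_0^2)^{-i_0}\,V(k-2i_0)\,c_{k-2i_0}\leq2^{-i_0}e^{o(d)}S.
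\end{align*}

Suppose instead that $k-p>i_0$. Then $\zeta\leq i/R\leq1/2$. Moreover $j+1>\beta^2d/64$ because the term is bad, and $R-(j+1)>\beta d$ because the pair is not degenerate. So $|\rho_{j+1}|\leq e^{-\Omega(d)}$ by Lemma \ref{kraw}(c). On the other hand, $w_{j,p}c_p\leq\Gamma_jC_0^{2\kappa}V(p)c_p\leq e^{o(d)}S$.
\end{proof}

It remains to treat the entries near the center.

\begin{Prop}\label{center}
There is a constant $A\geq1$ with the following property. Let $a\in\{1,2\}$, $|D|\leq\beta d/4$ and $\max(|D|,\sqrt d)\geq A\kappa$. In \textup{(\ref{diff})}, consider the special term, the terms of degenerate pairs, and the terms with $j\geq\max(1,D^2/(4R))$. Their absolute values add up to at most
$$A\kappa S/d^{(a+1)/2}.$$
Moreover $S>0$, and the nondegenerate pairs $(0,p)$ contribute at least half of $S$.
\end{Prop}

\begin{proof}
Let $W=V(d)$. By Lemma \ref{degen}, $W>0$, and the special term and the numbers $w_{j,p}$ of all degenerate pairs add up in absolute value to at most $d^2e^{-\beta d/2}W$. A nondegenerate pair has $R>\beta d$. For such a pair, the entropy bound for binomial coefficients gives
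$$c_p\geq\frac{e^{-D^2/R}}{R+1}\geq \frac{e^{-\beta d/16}}{d+2}.$$
Hence $S\geq e^{-\beta d/4}W$. So the special term and the degenerate pairs contribute $e^{-\Omega(d)}S$, which also proves the last assertion.

Now consider only nondegenerate pairs. By (\ref{cratio}), we have $c_p\leq2^lc_{p+l}$ for $0\leq l\leq2\kappa$. So for each $j$, Lemma \ref{shift} gives
\begin{equation}\label{sumj}
\sum_{p}w_{j,p}c_p\leq2^{\min(j,2\kappa)+1}\,\Gamma_j\,S.
\end{equation}
We have $\Gamma_j\leq(3+6\kappa/j)^j$. By Lemma \ref{kraw}(b), there is therefore a constant $C_1$ such that the terms under consideration with a given $j$ contribute at most
$$C_1S\,(j/d)^{a/2}\,u_j^{\,j},\qquad\text{where } u_j=C_1\frac{j+\kappa}{\sqrt{jd}}.$$

Put $\theta=1/(4C_1)^2$, and suppose that $A\geq12C_1$. Every $j$ that occurs satisfies $\sqrt{jd}\geq\max(|D|/3,\sqrt d)\geq4C_1\kappa$. If in addition $j\leq\theta d$, then $u_j\leq1/2$. These values of $j$ contribute at most
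$$C_1S\sum_{j\geq1}(j/d)^{a/2}\,u_j\,2^{1-j}=O\big(\kappa S/d^{(a+1)/2}\big).$$
For $j>\theta d$, Lemma \ref{kraw}(c) gives $|\rho_{j+a}|\leq e^{-\Omega(d)}$, since $3/8\leq i/R\leq5/8$ and $R-(j+a)>\beta d$. The right side of (\ref{sumj}) is $e^{o(d)}S$, so these values contribute $e^{-\Omega(d)}S$. None of the implied constants depends on $A$, so a large $A$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For large $C$, the hypotheses of either part imply our standing assumptions. Put $\delta_k=h^*_k-h^*_{k-1}$.

Suppose that $k\geq1$ and $D=d+2-2k>A\kappa$. If $D\geq\beta d/4$, then $\delta_k>0$ by Propositions \ref{low} and \ref{mid}. Otherwise Proposition \ref{center} with $a=1$ bounds the bad terms by $A\kappa S/d<SD/d$, and again $\delta_k>0$. This proves (a).

Now let $d\geq C\kappa^2$, and suppose that $0\leq d+2-2k\leq A\kappa$. We use (\ref{diff}) with $a=2$, whose left side is $\delta_k-\delta_{k-1}$. For large $C$ we have $D^2\leq\beta d/2$ and $\sqrt d>4A\kappa$. Every nondegenerate pair then has $D^2\leq R/2$. If $j=0$, this gives $\rho_2\leq-1/(2d)$. If $j\geq1$, it shows that the term is among those bounded in Proposition \ref{center}. Thus
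$$\delta_k-\delta_{k-1}\leq-\frac{S}{4d}+\frac{A\kappa S}{d^{3/2}}<0.$$

So $\delta_k$ is positive while $d+2-2k>A\kappa$, and then it decreases while $k\leq d/2+1$. For all larger $k$ it is nonpositive by (\ref{right}). Hence the $h^*$-vector is unimodal.
\end{proof}

\subsection{Matroids of small codegree}

Write $\conn(S)=\rk(S)+\rk([n]\setminus S)-\rk([n])$.

\begin{Lemma}\label{codeg}
Let $n\geq2$, and let $K$ be a positive integer. Each of the following conditions implies that $d=n-1$ and $\kappa\leq K$.
\begin{enumerate}
\item[(i)] Some $y\in P$ satisfies $y(S)\leq\rk(S)-1/K$ for all proper nonempty $S$.
\item[(ii)] For every partition of $[n]$ into $l\geq2$ blocks, some union $S$ of blocks has $\conn(S)\geq l/K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $f(S)=K\rk(S)-1$ for proper nonempty $S$, and $f([n])=K\rk([n])$. It suffices to find a lattice point in the polyhedron given by $x(S)\leq f(S)$ and $x([n])=f([n])$.

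The function $f$ is submodular on crossing pairs. By Fujishige's theorem \cite[Section 2.3]{Fuj}, the polyhedron is integral if it is nonempty. This settles (i). The same theorem says that it is nonempty if and only if every partition $S_1,\dots,S_l$ of $[n]$ with $l\geq2$ satisfies
$$\sum_i f(S_i)\geq f([n]),\qquad\sum_i f([n]\setminus S_i)\geq(l-1)f([n]).$$
These conditions say that $l\leq K(\sum_i\rk(S_i)-\rk([n]))$ holds for $M$ and for its dual. In both cases the expression in parentheses is at least $\conn(S)$ for any union $S$ of blocks. This settles (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In each case we bound $\kappa$ and apply Theorem \ref{main}(b).

(a) Asymptotically almost all matroids on $[n]$ have rank $r$ between $n/3$ and $2n/3$ \cite{LOSW}. For asymptotically almost all of them, the proportion $\delta$ of $r$-sets that are not bases is $O(\log^3n/n)$ \cite{PP}. Let $M$ have both properties, and let $y=(r/n,\dots,r/n)$.

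Fix a proper nonempty set $S$. Let $B$ be a uniformly random $r$-set and put $Y=\rk(S)-|B\cap S|$. Then $\mathbb{E}Y=\rk(S)-y(S)$, and $Y<0$ with probability at most $\delta$. The variable $|B\cap S|$ is hypergeometric, so it is distributed as a sum of independent Bernoulli variables. Its variance $v$ is at least $2/9$, and its fourth central moment is at most $3v^2+v\leq8v^2$. Thus $\|Y\|_4\leq3\|Y\|_2$, and H\"older's inequality gives $\|Y\|_1\geq\|Y\|_2/9$. By the Cauchy--Schwarz inequality, for large $n$,
$$\mathbb{E}Y=\|Y\|_1-2\,\mathbb{E}\max(-Y,0)\geq\big(\tfrac19-2\sqrt\delta\big)\|Y\|_2\geq\tfrac1{25}.$$
So $\kappa\leq25$ by Lemma \ref{codeg}(i).

(b) A $k$-connected matroid satisfies $\conn(S)\geq\min(|S|,n-|S|,k-1)$. Taking the union of $\lfloor l/2\rfloor$ blocks in Lemma \ref{codeg}(ii), we get $\kappa\leq\max(3,\lceil n/(k-1)\rceil)$.

(c) For a proper nonempty set $S$ of edges, let $\partial S$ be the set of vertices that meet both $S$ and its complement. Let $c$ be the total number of components of the two subgraphs formed by these edge sets. Then $\conn(S)=|\partial S|-c+1$.

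We claim that $\conn(S)\geq|\partial S|/6$. This is clear if $S$ or its complement is a single edge. Otherwise, by 3-connectivity, each of the $c$ components either contains at least three vertices of $\partial S$ or is a single edge with both ends in $\partial S$. Each vertex of $\partial S$ lies in exactly two components. These are not both single edges, because all degrees are at least 3. So $c\leq(\frac12+\frac13)|\partial S|$, which proves the claim.

Now partition the edges into $l\geq2$ blocks. Each block shares at least two vertices with other blocks, so at least $2l/\Delta$ vertices are shared. For a uniformly random union $S$ of blocks, each shared vertex lies in $\partial S$ with probability at least $1/2$. Some union therefore has $\conn(S)\geq l/(6\Delta)$, and Lemma \ref{codeg}(ii) gives $\kappa\leq6\Delta$.
\end{proof}

\end{document}
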